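\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\symm}{\mathfrak{S}}
\newcommand{\alt}{\mathfrak{A}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\col}{\mathrm{col}}
\newcommand{\nb}{\mathrm{nb}}
\newcommand{\wid}{\mathrm{wd}}
\newcommand{\sign}{\mathrm{sign}}
\newcommand{\Hom}{\mathrm{Hom}}

\begin{document}

\title{Young polytopes, neighborliness, and null designs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Young polytope $P(\lambda)$ is the convex hull of the matrices by which the symmetric group $\symm_n$ acts on ordered set partitions of type $\lambda$. For $\lambda$ with $k$ parts and subject to some restrictions, Onn showed in 1993 that the neighborliness of $P(\lambda)$ is at least $\lfloor k^2/2 \rfloor$ and less than $(k+1)!/2$. We compute the neighborliness for every $\lambda$. It equals $(k+1)!/2-1$ once all parts of $\lambda$ are at least $\log_2(k+1)$, and in this range the smallest non-faces are the cosets of alternating groups on $k+1$ letters. As a corollary, we find the minimum size of a null $t$-design of permutations for all $n$ and $t$. The main tool is a sharp lower bound for the number of positive coordinates of a tensor in terms of its Schur--Weyl components.
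\end{abstract}

\maketitle

\section{Introduction}
\label{Introduction}

A convex polytope $P$ is {\em $m$-neighborly} if every set of at most $m$ of its vertices is the vertex set of a face. When $P$ is not a simplex there is a largest such $m$. We call it the {\em neighborliness} of $P$ and denote it by $\nb(P)$. This number governs sparse recovery: it is the largest $m$ such that every probability distribution on at most $m$ vertices is determined, among all distributions on the vertices, by its mean (see Donoho and Tanner \cite{DT}).

We compute this invariant for a family of polytopes attached to the symmetric group $\symm_n$ on $[n] := \{1,\dots,n\}$. Let $\lambda = (\lambda_1 \geq \cdots \geq \lambda_k)$ be a partition of $n$. An {\em ordered set partition of type $\lambda$} is a sequence $\mathbf{B} = (B_1,\dots,B_k)$ of disjoint subsets of $[n]$ with $|B_i| = \lambda_i$.

\begin{defn}
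\label{young-defn}
For $w \in \symm_n$, let $x_w$ be the $0,1$-matrix with rows and columns indexed by ordered set partitions of type $\lambda$, whose $(\mathbf{B},\mathbf{C})$-entry is $1$ exactly when $w(B_i) = C_i$ for all $i$. The {\em Young polytope} $P(\lambda)$ is the convex hull of $\{x_w : w \in \symm_n\}$.
\end{defn}

Thus $P(n-1,1)$ is the Birkhoff polytope of doubly stochastic matrices, and $P(n-2,1,1)$ is the quadratic assignment polytope. The Birkhoff polytope $P(2,1)$ has six vertices with a single affine dependency, which equates the sum of the even permutation matrices with the sum of the odd ones. Hence $\nb(P(2,1)) = 2$. For $n \geq 4$ the relation $x_e + x_{(12)(34)} = x_{(12)} + x_{(34)}$ shows that $\nb(P(n-1,1)) = 1$.

Onn \cite{Onn} studied Young polytopes as a common framework for problems in combinatorial optimization. Under some restrictions on the $k$-part partition $\lambda$, he proved
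\begin{equation}
\label{onn-bounds}
\lfloor k^2/2 \rfloor \; \leq \; \nb(P(\lambda)) \; < \; (k+1)!/2.
\end{equation}
Individual small cases have been examined since. For instance, Maksimenko \cite{Maksimenko} used $3$-neighborliness to distinguish $P(n-2,1,1)$ from $P(n-2,2)$, answering a question in \cite{OnnTwo}. To our knowledge, the gap in \eqref{onn-bounds} between a quadratic and a factorial function of $k$ has remained open.

We determine $\nb(P(\lambda))$ for all $\lambda$. For integers $N \geq j \geq 1$, write $N = qj+s$ with $0 \leq s < j$ and set
\begin{equation}
b(N,j) := \big((q+1)!\big)^{s} \cdot (q!)^{j-s}.
\end{equation}
Let $\lambda'$ be the conjugate of $\lambda$. The polytopes $P(n)$ and $P(1^n)$ are simplices. For every other $\lambda$ we prove (Theorem~\ref{young-theorem}) that
\begin{equation}
\label{main-formula}
\nb(P(\lambda)) = \frac{1}{2} \min_{1 \leq j < \lambda_1} b(\lambda'_1 + \cdots + \lambda'_j + 1, \, j) \; - \; 1.
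\end{equation}
It follows (Corollary~\ref{range-corollary}) that
\begin{equation}
2^{k-1} - 1 \; \leq \; \nb(P(\lambda)) \; \leq \; (k+1)!/2 - 1
\end{equation}
and that both ends are attained. Onn's upper bound is the exact answer whenever $\lambda_k \geq \log_2(k+1)$. Under this hypothesis we also list (Theorem~\ref{nonface-theorem}) all non-faces of the smallest possible size.

The affine dependencies of $P(n-t,1^t)$ are the {\em null $t$-designs} of permutations. These are the functions $f: \symm_n \to \RR$ which sum to zero over the permutations taking any prescribed values at any $t$ prescribed positions. Frankl and Pach \cite{FP} proved that a nonzero null $t$-design of sets has at least $2^{t+1}$ blocks. We show (Corollary~\ref{design-corollary}) that the minimum for permutations is $b(n,n-t-1)$. This is $2^{t+1}$ for $n \geq 2t+2$, and it rises to $n!$ at $t = n-2$. The same formula holds for words of any content that admits a null $t$-design. We also obtain (Corollary~\ref{recovery-corollary}) the exact worst-case threshold for recovering a sparse distribution on rankings from its marginals, a problem considered by Jagabathula and Shah \cite{JS}.

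These results come from one inequality for tensors (Theorem~\ref{support-theorem}). It says that a tensor with few nonzero coordinates, or with few positive ones, has a nonzero Schur--Weyl component whose column stabilizer is small. As in \cite{FP}, the proof slices along one coordinate and uses induction. The difficulty is to control the row in which the Young diagram grows when a slice is put back. We do this with a generic linear projection.

The closest earlier bounds of this kind that we know concern total support. Liebler and Zimmermann \cite{LZ} found the minimum weights of Specht modules and of certain related submodules of permutation modules. Draisma, Kahle, and Wiersig \cite{DKW} used generic subspaces to prove that a nonzero polynomial vanishing on matrices of rank $k$ has at least $(k+1)!$ terms, and they described the cases of equality. Their theorem bounds the total support of a dependency of $P(\lambda)$ when the parts of $\lambda$ differ by at most one. Neighborliness requires a bound on the positive part alone, and for general $\lambda$ the dependencies are not described by a single rank condition.

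{\bf Section~\ref{Background}} collects what we need about polytopes and representations. {\bf Section~\ref{Tensors}} proves the inequality for tensors, and {\bf Section~\ref{Neighborliness}} deduces \eqref{main-formula} and its corollaries. {\bf Section~\ref{Nonfaces}} treats the smallest non-faces. {\bf Section~\ref{Conclusion}} records some questions that we leave open.

\section{Background}
\label{Background}

\subsection{Affine dependencies}
For a real function $f$ on a finite set, let $\supp(f)$ and $\supp^+(f)$ be the sets on which $f$ is nonzero and positive, respectively. Let $(x_w)_{w \in \Omega}$ be a finite family of points in a real vector space, with convex hull $P$. An {\em affine dependency} is a function $f: \Omega \to \RR$ with $\sum_w f(w) = 0$ and $\sum_w f(w) x_w = 0$. Call $S \subseteq \Omega$ {\em facial} if $S = \{w : x_w \in F\}$ for some face $F$ of $P$, where $F = P$ and $F = \varnothing$ are allowed. The following fact is standard.

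\begin{lemma}
\label{radon-lemma}
If $f$ is a nonzero affine dependency, then $\supp^+(f)$ is not facial. If $S \subseteq \Omega$ is not facial, there is a nonzero affine dependency $f$ with $\supp^+(f) \subseteq S$.
\end{lemma}

\begin{proof}
A nonzero dependency $f$ expresses one point as a strictly positive convex combination of the $x_w$ with $f(w) > 0$, and also of the $x_w$ with $f(w) < 0$. A face containing the first collection therefore contains the second.

Now suppose $S$ is not facial. Let $F$ be the smallest face containing the barycenter $y$ of $(x_w)_{w \in S}$, and let $T = \{w : x_w \in F\}$. Then $S \subsetneq T$. Since $y$ lies in the relative interior of $F$, it is a strictly positive convex combination of $(x_w)_{w \in T}$. Subtracting this combination from the barycentric one gives $f$.
\end{proof}

Let $p$ be the minimum of $|\supp^+(f)|$ over the nonzero affine dependencies. If $p \geq 2$, Lemma~\ref{radon-lemma} shows that the $x_w$ are distinct vertices of $P$ and that $\nb(P) = p-1$.

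\subsection{Partitions}
We write $\nu \vdash n$ when $\nu$ is a partition of $n$, and $\ell(\nu)$ for its number of parts. The {\em dominance order} is defined by $\nu \unrhd \lambda$ if $\nu_1 + \cdots + \nu_j \geq \lambda_1 + \cdots + \lambda_j$ for all $j$. Conjugation reverses this order. The {\em column product} of $\nu$ is
\begin{equation}
\col(\nu) := \prod_j \nu'_j! = \prod_i i^{\nu_i}.
\end{equation}
Adding a box to row $i$ of the Young diagram of $\nu$ multiplies $\col(\nu)$ by $i$.

Since $(a+1)!\,(c-1)! \leq a!\,c!$ for $a < c$, the number $b(N,j)$ is the minimum of $a_1! \cdots a_j!$ over nonnegative integers with $a_1 + \cdots + a_j \geq N$. Since $a! \geq 2^{a-1}$, we have
\begin{equation}
\label{two-bound}
b(N,j) \geq 2^{N-j}.
\end{equation}

\subsection{Representations}
All vector spaces are real. For $\nu \vdash n$, let $S^\nu$ be the corresponding irreducible $\symm_n$-module, and let $\pi_\nu \in \RR[\symm_n]$ be its central idempotent. An ordered set partition $\mathbf{B}$ of $[n]$ determines the Young subgroup $\symm_{\mathbf{B}}$ of permutations preserving each block, and the elements
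\begin{equation}
\eta_{\mathbf{B}} := \sum_{\sigma \in \symm_{\mathbf{B}}} \sigma
\qquad \text{and} \qquad
\varepsilon_{\mathbf{B}} := \sum_{\sigma \in \symm_{\mathbf{B}}} \sign(\sigma) \, \sigma.
\end{equation}
We use three classical results; see \cite{Fulton, Sagan}.
\begin{itemize}
\item {\em Young's rule.} If $\mathbf{B}$ has type $\mu$, then $\eta_{\mathbf{B}} S^\nu \neq 0$ if and only if $\nu \unrhd \mu$, and $\varepsilon_{\mathbf{B}} S^\nu \neq 0$ if and only if $\nu' \unrhd \mu$. Moreover, a semistandard tableau of shape $\nu$ and content $\mu$ exists if and only if $\nu \unrhd \mu$.
\item {\em The branching rule.} The restriction of $S^\nu$ to $\symm_{n-1}$ is the direct sum of the $S^\kappa$ with $\kappa$ obtained from $\nu$ by deleting one box.
\item {\em Schur--Weyl duality.} Let $\symm_n$ act on $V^{\otimes n}$ by permuting the factors. Then $\pi_\nu V^{\otimes n}$ is an irreducible $\symm_n \times GL(V)$-module if $\ell(\nu) \leq \dim V$, and is zero otherwise.
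\end{itemize}

\section{Supports and spectra of tensors}
\label{Tensors}

\subsection{Slices}
Let $V$ have a basis $\{e_a\}$ indexed by a finite alphabet. We identify a word $w = w(1) \cdots w(n)$ with the tensor $e_{w(1)} \otimes \cdots \otimes e_{w(n)}$. An element $f = \sum_w f(w)\, w$ of $V^{\otimes n}$ is then a real function on words, and $\symm_n$ acts by permuting positions.

\begin{defn}
Let $f \in V^{\otimes n}$ be nonzero. The {\em spectrum} of $f$ is
\begin{equation}
\Spec(f) := \{\nu \vdash n : \pi_\nu f \neq 0\}.
\end{equation}
For a position $i$ and a letter $a$, the {\em slice} $f_a \in V^{\otimes (n-1)}$ at $i$ is obtained by keeping the words with $w(i) = a$ and then deleting position $i$. The {\em width} $\wid(f)$ is the largest number of nonzero slices at any one position.
\end{defn}

A nonzero slice of $f$ has width at most $\wid(f)$. Our first lemma says that a generic projection to $K$ dimensions preserves the shapes with at most $K$ rows.

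\begin{lemma}
\label{projection-lemma}
Let $g \in V^{\otimes n}$, and let $\kappa \in \Spec(g)$ satisfy $\ell(\kappa) \leq K$. The maps $\varphi \in \Hom(V,\RR^K)$ with $\pi_\kappa \, \varphi^{\otimes n} g \neq 0$ form a nonempty Zariski open set.
\end{lemma}

\begin{proof}
The condition is clearly open. Consider the subspace
\begin{equation}
Z := \{h \in \pi_\kappa V^{\otimes n} : \varphi^{\otimes n} h = 0 \text{ for all } \varphi \in \Hom(V,\RR^K)\},
\end{equation}
which is stable under $\symm_n \times GL(V)$. Since $\kappa \in \Spec(g)$, we have $\ell(\kappa) \leq \dim V$. Choose a subspace $W \subseteq V$ of dimension $\ell(\kappa)$ and a map $\varphi$ which is injective on $W$. Then $\varphi^{\otimes n}$ is injective on the nonzero space $\pi_\kappa W^{\otimes n}$, so $Z \neq \pi_\kappa V^{\otimes n}$. Schur--Weyl duality forces $Z = 0$. Hence $\pi_\kappa g \notin Z$, and the lemma follows because $\pi_\kappa$ commutes with $\varphi^{\otimes n}$.
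\end{proof}

By the branching rule, every shape in the spectrum of a slice extends by one box to a shape in $\Spec(f)$. The next lemma bounds the row containing this box by the number of slices.

\begin{lemma}
\label{lifting-lemma}
Let $n \geq 2$, and suppose $f \in V^{\otimes n}$ has exactly $K$ nonzero slices at position $i$. Let $f_a$ be one of them, and let $\kappa \in \Spec(f_a)$ satisfy $\ell(\kappa) \leq K$. Then some $\nu \in \Spec(f)$ with $\ell(\nu) \leq K$ is obtained from $\kappa$ by adding one box. In particular, $\col(\nu) \leq K \cdot \col(\kappa)$.
\end{lemma}

\begin{proof}
After permuting positions we may assume $i = n$. Write $f = \sum_{c \in C} f_c \otimes e_c$, where $C$ is the set of $K$ letters with nonzero slices. By Lemma~\ref{projection-lemma}, a generic $\varphi: V \to \RR^K$ has both of the following properties:
\begin{itemize}
\item the vectors $\varphi(e_c)$ for $c \in C$ are linearly independent, and
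\item we have $\pi_\kappa \, \varphi^{\otimes (n-1)} f_a \neq 0$.
\end{itemize}
Put $h := \varphi^{\otimes n} f$, and let $\pi_\kappa \in \RR[\symm_{n-1}]$ act on the first $n-1$ factors. The two properties give
\begin{equation}
\pi_\kappa h = \sum_{c \in C} \big( \pi_\kappa \, \varphi^{\otimes (n-1)} f_c \big) \otimes \varphi(e_c) \neq 0.
\end{equation}
Since $h = \sum_{\nu \vdash n} \pi_\nu h$, there is a $\nu$ with $\pi_\kappa \pi_\nu h \neq 0$. By the branching rule, $\nu$ is obtained from $\kappa$ by adding a box. We have $\ell(\nu) \leq K$ because $h \in (\RR^K)^{\otimes n}$. Finally, $\varphi^{\otimes n} \pi_\nu f = \pi_\nu h \neq 0$ shows that $\nu \in \Spec(f)$.
\end{proof}

\subsection{The support inequality}
We now iterate Lemma~\ref{lifting-lemma}, always slicing at a position with the most nonzero slices and passing to the smallest of them.

\begin{theorem}
\label{support-theorem}
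Let $f \in V^{\otimes n}$ be nonzero.
\begin{enumerate}
\item There is a $\nu \in \Spec(f)$ with $\ell(\nu) \leq \wid(f)$ and $\col(\nu) \leq |\supp(f)|$.
\item If $(n) \notin \Spec(f)$, there is a $\nu \in \Spec(f)$ with $\ell(\nu) \leq \wid(f)$ and $\col(\nu) \leq 2 \, |\supp^+(f)|$.
\end{enumerate}
\end{theorem}

\begin{proof}
We use induction on $n$. For $n = 1$ we have $\Spec(f) = \{(1)\}$, so (1) is clear and (2) is vacuous. Let $n \geq 2$, put $K := \wid(f)$, and fix a position with $K$ nonzero slices.

For (1), let $f_a$ be a nonzero slice of smallest support, so that $K \, |\supp(f_a)| \leq |\supp(f)|$. Induction supplies $\kappa \in \Spec(f_a)$ with $\ell(\kappa) \leq \wid(f_a) \leq K$ and $\col(\kappa) \leq |\supp(f_a)|$. Lemma~\ref{lifting-lemma} turns $\kappa$ into the required $\nu$.

For (2), the hypothesis $\pi_{(n)} f = 0$ implies that the coefficients of $f$ sum to zero. Therefore $|\supp^+(f)| \geq 1$. Suppose first that $(n-1) \in \Spec(f_a)$ for some nonzero slice. Lemma~\ref{lifting-lemma} gives $\nu \in \Spec(f)$ with $\ell(\nu) \leq K$ which is either $(n)$ or $(n-1,1)$. It must be the latter, and $\col(n-1,1) = 2 \leq 2\,|\supp^+(f)|$.

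Otherwise, statement (2) applies by induction to every nonzero slice. Choose one, say $f_a$, with the fewest positive coefficients. We obtain $\kappa \in \Spec(f_a)$ with $\ell(\kappa) \leq K$ and $\col(\kappa) \leq 2\,|\supp^+(f_a)|$. Lemma~\ref{lifting-lemma} yields $\nu \in \Spec(f)$ with $\ell(\nu) \leq K$ and
\begin{equation}
\label{chain}
\col(\nu) \; \leq \; K \cdot \col(\kappa) \; \leq \; 2K \, |\supp^+(f_a)| \; \leq \; 2 \, |\supp^+(f)|.
\end{equation}
This completes the induction.
\end{proof}

To illustrate, take the combination of words
\begin{equation*}
f = 1234 - 2134 - 1243 + 2143,
\end{equation*}
which has width $2$ and spectrum $\{(2,2), (2,1,1), (1,1,1,1)\}$. One slice at the last position is $123 - 213$, whose spectrum contains $(2,1)$. Both $(2,2)$ and $(2,1,1)$ extend this shape, with column products $4$ and $6$. The row bound in Lemma~\ref{lifting-lemma} selects $(2,2)$, for which both inequalities of the theorem are equalities.

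Equality is attained for every shape. A word has {\em content} $\alpha \vdash n$ if it contains the letter $a$ exactly $\alpha_a$ times for $a = 1,\dots,\ell(\alpha)$.

\begin{lemma}
\label{sharp-lemma}
Let $\nu \unrhd \alpha$ with $\nu \neq (n)$. There is a combination $f$ of words of content $\alpha$ which has $\col(\nu)/2$ coefficients equal to $1$, has $\col(\nu)/2$ coefficients equal to $-1$, has no other nonzero coefficients, and satisfies $\kappa \unlhd \nu$ for all $\kappa \in \Spec(f)$.
\end{lemma}

\begin{proof}
Identify the $n$ positions with the boxes of $\nu$, and let $\mathbf{B}$ be the partition into columns. A semistandard tableau of shape $\nu$ and content $\alpha$ is a word $w$ with distinct letters in each block of $\mathbf{B}$. Therefore $f := \varepsilon_{\mathbf{B}} w$ has $\col(\nu)$ terms, half of each sign. If $\pi_\kappa f = \varepsilon_{\mathbf{B}} \pi_\kappa w$ is nonzero, Young's rule gives $\kappa' \unrhd \nu'$.
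\end{proof}

\section{Neighborliness}
\label{Neighborliness}

\subsection{Marginals of words}
It costs nothing to replace permutations by words of an arbitrary content $\alpha \vdash n$. Let $\mathbf{B} = (B_1,\dots,B_k)$ be an ordered set partition of type $\lambda$, and let $\mathbf{C} = (C_1,\dots,C_k)$ be a sequence of multisets of letters. For a word $w$ of content $\alpha$, set $x_w(\mathbf{B},\mathbf{C}) := 1$ if the letters of $w$ in the positions $B_i$ form the multiset $C_i$ for every $i$, and $x_w(\mathbf{B},\mathbf{C}) := 0$ otherwise. Write $P(\lambda;\alpha)$ for the convex hull of the points $x_w$. Then $P(\lambda;(1^n)) = P(\lambda)$.

The {\em $\lambda$-marginals} of a function $f$ on words are the coordinates of $\sum_w f(w) x_w$. For fixed $\mathbf{B}$ they add up to $\sum_w f(w)$. Consequently $f$ is an affine dependency of the $x_w$ exactly when all of its $\lambda$-marginals vanish.

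\begin{lemma}
\label{marginal-lemma}
Let $f$ be a nonzero combination of words of content $\alpha$. Every $\nu \in \Spec(f)$ satisfies $\nu \unrhd \alpha$. The $\lambda$-marginals of $f$ all vanish if and only if no $\nu \in \Spec(f)$ satisfies $\nu \unrhd \lambda$.
\end{lemma}

\begin{proof}
A word of content $\alpha$ is fixed by a Young subgroup of type $\alpha$, so the first claim follows from Young's rule.

For fixed $\mathbf{B}$, the marginals are the sums of $f$ over the $\symm_{\mathbf{B}}$-orbits of words. They all vanish exactly when $\eta_{\mathbf{B}} f = 0$. As $\mathbf{B}$ ranges over the ordered set partitions of type $\lambda$, the elements $\eta_{\mathbf{B}}$ form a set closed under conjugation. They therefore all annihilate $f$ if and only if the two-sided ideal they generate does. By Young's rule, this ideal is generated by the idempotents $\pi_\nu$ with $\nu \unrhd \lambda$.
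\end{proof}

\begin{theorem}
\label{general-theorem}
Let $\lambda, \alpha \vdash n$ with $\lambda \neq (n)$, and put
\begin{equation}
\mathcal{N} := \{\nu \vdash n : \nu \unrhd \alpha \text{ and } \nu \ntrianglerighteq \lambda\}.
\end{equation}
If $\mathcal{N}$ is empty, the points $x_w$ are affinely independent. Otherwise let $\gamma := \min \{\col(\nu) : \nu \in \mathcal{N}\}$. Every nonzero affine dependency has at least $\gamma/2$ positive and at least $\gamma/2$ negative coefficients, and some dependency with coefficients in $\{0, \pm 1\}$ attains both bounds. Consequently
\begin{equation}
\nb(P(\lambda;\alpha)) = \gamma/2 - 1.
\end{equation}
\end{theorem}

\begin{proof}
By Lemma~\ref{marginal-lemma}, the nonzero dependencies are the nonzero combinations $f$ of words of content $\alpha$ with $\Spec(f) \subseteq \mathcal{N}$. This proves the first claim.

Both $(n)$ and $(n-1,1)$ dominate $\lambda$, so neither belongs to $\mathcal{N}$. Theorem~\ref{support-theorem}~(2), applied to $f$ and to $-f$, gives the lower bounds. Now choose $\nu \in \mathcal{N}$ with $\col(\nu) = \gamma$, and take $f$ from Lemma~\ref{sharp-lemma}. If some $\kappa \in \Spec(f)$ dominated $\lambda$, then so would $\nu$. Hence $f$ is a dependency, and it attains both bounds.

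Finally, $\nu$ has at least two boxes outside its first row, so $\gamma \geq 4$. The formula for $\nb$ follows from Lemma~\ref{radon-lemma}.
\end{proof}

\subsection{Young polytopes}
When $\alpha = (1^n)$, the minimum in Theorem~\ref{general-theorem} can be made explicit. For $1 \leq j < \lambda_1$, abbreviate
\begin{equation}
b_j(\lambda) := b(\lambda'_1 + \cdots + \lambda'_j + 1, \, j).
\end{equation}

\begin{theorem}
\label{young-theorem}
For every $\lambda \vdash n$ other than $(n)$ and $(1^n)$, we have
\begin{equation}
\nb(P(\lambda)) = \frac{1}{2} \min_{\nu \, \ntrianglerighteq \, \lambda} \col(\nu) - 1 = \frac{1}{2} \min_{1 \leq j < \lambda_1} b_j(\lambda) - 1.
\end{equation}
\end{theorem}

\begin{proof}
The first equality is Theorem~\ref{general-theorem}. Since conjugation reverses dominance, we have $\nu \ntrianglerighteq \lambda$ if and only if
\begin{equation}
\label{violation}
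\nu'_1 + \cdots + \nu'_j \; \geq \; \lambda'_1 + \cdots + \lambda'_j + 1
\end{equation}
for some $j$. Such a $j$ is less than $\lambda_1$, because the left side is at most $n$. Moreover, \eqref{violation} implies
\begin{equation}
\label{violation-bound}
\col(\nu) \; \geq \; \nu'_1! \cdots \nu'_j! \; \geq \; b_j(\lambda).
\end{equation}
Conversely, fix $j < \lambda_1$. Distribute $\lambda'_1 + \cdots + \lambda'_j + 1 \leq n$ boxes as evenly as possible among $j$ columns, and put each remaining box in a column of its own. The resulting $\nu \vdash n$ satisfies \eqref{violation} and has $\col(\nu) = b_j(\lambda)$.
\end{proof}

The values for $n = 6$ are as follows.
\begin{center}
\begin{tabular}{c|ccccccccc}
$\lambda$ & $51$ & $42$ & $411$ & $33$ & $321$ & $3111$ & $222$ & $2211$ & $21111$ \\ \hline
$\nb(P(\lambda))$ & $1$ & $2$ & $3$ & $2$ & $11$ & $17$ & $11$ & $59$ & $359$
\end{tabular}
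\end{center}
Next we compare Theorem~\ref{young-theorem} with Onn's bounds \eqref{onn-bounds}.

\begin{corollary}
\label{range-corollary}
Let $\lambda \neq (1^n)$ be a partition of $n$ with $k \geq 2$ parts. Then
\begin{equation}
2^{k-1} - 1 \; \leq \; \nb(P(\lambda)) \; \leq \; (k+1)!/2 - 1.
\end{equation}
The lower bound is attained by $\lambda = (n-k+1,1^{k-1})$ for $n \geq 2k$. If $\lambda_k \geq \log_2(k+1)$, then the upper bound is attained and $b_j(\lambda) > (k+1)!$ for all $2 \leq j < \lambda_1$.
\end{corollary}

\begin{proof}
We have $b_1(\lambda) = (k+1)!$, which gives the upper bound. By \eqref{two-bound},
\begin{equation}
\label{log-bound}
\log_2 b_j(\lambda) \; \geq \; 1 + \sum_{i \leq j} (\lambda'_i - 1) \; \geq \; k
\end{equation}
for every $j$, which gives the lower bound. For the stated hook we have $k < \lambda_1$ and $b_k(\lambda) = b(2k,k) = 2^k$.

Suppose $\lambda_k \geq \log_2(k+1)$ and $2 \leq j < \lambda_1$. If $j \leq \lambda_k$, then
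\begin{equation}
b_j(\lambda) = b(kj+1,j) = (k+1)! \cdot (k!)^{j-1} > (k+1)!.
\end{equation}
If $j > \lambda_k$, the first inequality in \eqref{log-bound} gives
\begin{equation}
b_j(\lambda) \; \geq \; 2 \cdot 2^{(k-1)\lambda_k} \; \geq \; 2 \, (k+1)^{k-1} \; \geq \; (k+1)!.
\end{equation}
The last inequality is strict for $k \geq 3$. For $k = 2$ the middle one is strict, since $3$ is not a power of $2$.
\end{proof}

\subsection{Null designs and sparse recovery}
Let $I = (i_1,\dots,i_t)$ be a tuple of distinct positions and let $A = (a_1,\dots,a_t)$ be a tuple of letters. For a function $f$ on words of content $\alpha$, write
\begin{equation}
f[I \to A] := \sum_{w(i_1) = a_1, \, \dots, \, w(i_t) = a_t} f(w).
\end{equation}
We call $f$ a {\em null $t$-design} if all of these sums vanish. Equivalently, the $(n-t,1^t)$-marginals of $f$ vanish.

\begin{corollary}
\label{design-corollary}
Let $1 \leq t \leq n-2$ and $\alpha \vdash n$. A nonzero null $t$-design on the words of content $\alpha$ exists if and only if $\alpha_1 \leq n-t-1$. In that case the minimum size of its support is $b(n,n-t-1)$. In particular, this is the minimum for permutations.
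\end{corollary}

\begin{proof}
Put $d := n-t-1$. A partition $\nu$ fails to dominate $(n-t,1^t)$ exactly when $\nu_1 \leq d$. Thus the set $\mathcal{N}$ of Theorem~\ref{general-theorem} is empty if $\alpha_1 > d$.

Suppose $\alpha_1 \leq d$. Every $\nu \in \mathcal{N}$ has at most $d$ columns, so $\col(\nu) \geq b(n,d)$. Equality holds for the partition with $d$ columns whose heights differ by at most one. All of its rows except possibly the last have length $d$, so it dominates $\alpha$ and lies in $\mathcal{N}$. Now apply Theorem~\ref{general-theorem}.
\end{proof}

Words in two letters encode sets of a fixed size. There the condition $\alpha_1 \leq n-t-1$ forces $n \geq 2t+2$, and we recover the Frankl--Pach bound $2^{t+1}$. With more letters the range $n < 2t+2$ becomes available. For example, a nonzero null $(n-3)$-design of permutations involves at least $\lceil n/2 \rceil! \, \lfloor n/2 \rfloor!$ permutations.

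\begin{corollary}
\label{recovery-corollary}
Let $\lambda \neq (n), (1^n)$, and let $m$ be the right side of \eqref{main-formula}. A probability distribution on $\symm_n$ with support of size at most $m$ is the only probability distribution with its $\lambda$-marginals. This fails for the uniform distribution on some set of $m+1$ permutations.
\end{corollary}

\begin{proof}
If $f$ and $g$ are distinct distributions with the same $\lambda$-marginals, then $f-g$ is a nonzero dependency with $\supp^+(f-g) \subseteq \supp(f)$. Theorem~\ref{general-theorem} gives $|\supp(f)| \geq m+1$. For the second claim, normalize the positive and negative parts of an extremal dependency with coefficients in $\{0,\pm 1\}$.
\end{proof}

\section{The smallest non-faces}
\label{Nonfaces}

In this section all words are permutations. For $B \subseteq [n]$, let $\symm_B$ and $\alt_B$ be the symmetric and alternating groups on the positions in $B$. An {\em $r$-alternant} is a function of the form
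\begin{equation}
c \cdot \sum_{\sigma \in \symm_B} \sign(\sigma) \, w\sigma
\end{equation}
with $c \neq 0$, $w \in \symm_n$, and $|B| = r$. The hook $\theta_r := (n-r+1,1^{r-1})$ has column product $r!$. Call a nonzero $f$ {\em $r$-admissible} if every $\nu \in \Spec(f)$ other than $\theta_r$ has $\col(\nu) > r!$. We first record a symmetry of such functions.

\begin{lemma}
\label{alternating-lemma}
Let $3 \leq r \leq n$ and let $f$ be $r$-admissible. For tuples $I$ and $A$ of length $r-1$, the sum $f[I \to A]$ changes sign when two entries of $A$ are interchanged.
\end{lemma}

\begin{proof}
Let $A^*$ be obtained from $A$ by interchanging two entries. We may assume the entries of $A$ are distinct. Then $f[I \to A] + f[I \to A^*]$ is a $\mu$-marginal of $f$, where $\mu$ is the decreasing rearrangement of $(n-r+1,2,1^{r-3})$. By Lemma~\ref{marginal-lemma}, it suffices to show that no $\nu \unrhd \mu$ lies in $\Spec(f)$.

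Such a $\nu$ has at most $r-1$ rows, so $\nu \neq \theta_r$. It also satisfies $\sum_j (\nu'_j - 1) = n - \nu_1 \leq r-1$, where the sum is over the columns of $\nu$. Since $a!\,c! \leq (a+c-1)!$ for $a, c \geq 1$, we get $\col(\nu) \leq r!$. Admissibility therefore excludes $\nu$.
\end{proof}

\begin{proposition}
\label{equality-proposition}
Let $3 \leq r \leq n$. If $f$ is $r$-admissible and $|\supp^+(f)| \leq r!/2$, then $f$ is an $r$-alternant.
\end{proposition}

\begin{proof}
We use induction on $r$. Let $K := \wid(f)$, fix a position $i_0$ with $K$ nonzero slices, and let $C$ be the corresponding set of letters.

{\em Step 1: the number and size of the slices.}
Neither $(n)$ nor $(n-1,1)$ lies in $\Spec(f)$. By Lemma~\ref{lifting-lemma}, no slice $f_a$ with $a \in C$ has $(n-1)$ in its spectrum. We are therefore in the second case of the proof of Theorem~\ref{support-theorem}~(2), and we obtain $\kappa$ and $\nu$ satisfying \eqref{chain}.

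The right end of \eqref{chain} is at most $r!$. Hence $\nu = \theta_r$, and equality holds throughout. The first equality says that the box $\nu/\kappa$ lies in row $K$. As $\ell(\nu) \leq K$, we conclude that $K = r$. The last equality says that all slices have the same number of positive coefficients. Thus
\begin{equation}
|C| = r \qquad \text{and} \qquad |\supp^+(f_a)| = (r-1)!/2 \quad \text{for all } a \in C.
\end{equation}

{\em Step 2: each slice is an $(r-1)$-alternant.}
Suppose first that $r \geq 4$. Let $\kappa \in \Spec(f_a)$ satisfy $\col(\kappa) \leq (r-1)!$, so that $\ell(\kappa) \leq r-1$. Lemma~\ref{lifting-lemma} extends $\kappa$ to a shape $\nu \in \Spec(f)$ with $\col(\nu) \leq r!$. Therefore $\nu = \theta_r$, and the added box lies in row $r$. It follows that $\kappa = (n-r+1,1^{r-2})$. So $f_a$ is $(r-1)$-admissible, and induction applies.

Now suppose $r = 3$. Exactly one word $u$ with $u(i_0) = a$ has $f(u) > 0$, and the coefficients of $f_a$ sum to zero. Let $y \notin C$ be a letter and let $j := u^{-1}(y)$. Lemma~\ref{alternating-lemma} gives
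\begin{equation}
f[(i_0,j) \to (a,y)] = - f[(i_0,j) \to (y,a)] = 0.
\end{equation}
The negative words of $f_a$ having $y$ in position $j$ thus account for all of the negative weight of $f_a$. Every word of the slice therefore agrees with $u$ on the placement of all letters outside $C$. Only the two letters of $C \setminus \{a\}$ can move, so $f_a$ is a $2$-alternant.

{\em Step 3: the slices move the same positions.}
For $a \in C$, let $B_a$ be the set of $r-1$ positions permuted in the alternant $f_a$, and let $C_a$ be the set of letters occupying them. Let $I$ be a tuple of $r-2$ distinct positions other than $i_0$, and let $A$ be a tuple of $r-2$ distinct letters. We claim that
\begin{equation}
\label{nonzero-criterion}
f[(i_0,I) \to (a,A)] \neq 0 \quad \Longleftrightarrow \quad I \subseteq B_a \text{ and } A \subseteq C_a.
\end{equation}
Indeed, if $I$ omits two positions of $B_a$, the terms cancel in pairs. Otherwise $I \subseteq B_a$, and the sum has exactly one nonzero term if $A \subseteq C_a$ and none if not.

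Let $c \in C_a$. Take any such $I \subseteq B_a$, and take $A \subseteq C_a$ containing $c$. By Lemma~\ref{alternating-lemma}, the sum in \eqref{nonzero-criterion} remains nonzero when $a$ and $c$ are interchanged. Hence $c \in C$, and \eqref{nonzero-criterion} gives $I \subseteq B_c$. The first conclusion shows that $C_a = C \setminus \{a\}$. The tuples $I$ cover $B_a$, so the second shows that $B_a = B_c$.

Consequently $B := B_a \cup \{i_0\}$ is independent of $a$. Every word in $\supp(f)$ maps $B$ onto $C$, and each bijection $\beta: B \to C$ extends to exactly one word $w_\beta \in \supp(f)$.

{\em Step 4: signs and the remaining positions.}
For any tuple $J$ of $r-1$ distinct positions in $B$, we have $f(w_\beta) = f[J \to \beta(J)]$. Any two positions of $B$ lie in such a tuple. By Lemma~\ref{alternating-lemma}, the coefficient $f(w_\beta)$ changes sign when $\beta$ is composed with a transposition.

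Let $\beta^*$ be obtained from $\beta$ by such a transposition, and let $I$ list the $r-2 \geq 1$ positions of $B$ on which $\beta$ and $\beta^*$ agree. Take $j \notin B$ and put $y := w_\beta(j)$. The letter $y$ never occurs in a position of $B$. Interchanging $y$ with an entry of $\beta(I)$ and using Lemma~\ref{alternating-lemma}, we find
\begin{equation}
f[(I,j) \to (\beta(I),y)] = 0.
\end{equation}
The word $w_\beta$ contributes a nonzero term to this sum, and the only other word that can contribute is $w_{\beta^*}$. Hence $w_{\beta^*}(j) = y$. Since transpositions generate $\symm_B$, all of the words $w_\beta$ agree outside $B$. Thus $f$ is an $r$-alternant.
\end{proof}

\begin{theorem}
\label{nonface-theorem}
Let $\lambda \vdash n$ have $k \geq 2$ parts, with $\lambda_k \geq \log_2(k+1)$. A set $S \subseteq \symm_n$ of size at most $(k+1)!/2$ fails to index the vertex set of a face of $P(\lambda)$ if and only if $S = w \, \alt_B$ for some $w \in \symm_n$ and some $B \subseteq [n]$ with $|B| = k+1$.
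\end{theorem}

\begin{proof}
Put $r := k+1$. The hypothesis gives $\lambda_k \geq 2$, so $n \geq 2k \geq r \geq 3$.

An $r$-alternant is a dependency of $P(\lambda)$. Indeed, Young's rule shows that every shape in its spectrum has at least $r$ rows, and such a shape cannot dominate $\lambda$. Each coset $w\,\alt_B$ is the positive support of an $r$-alternant, so it is not facial by Lemma~\ref{radon-lemma}.

Conversely, suppose $S$ is not facial and $|S| \leq r!/2$. Lemma~\ref{radon-lemma} gives a nonzero dependency $f$ with $\supp^+(f) \subseteq S$. Let $\nu \in \Spec(f)$ satisfy $\col(\nu) \leq r!$. Since $\nu \ntrianglerighteq \lambda$, inequality \eqref{violation} holds for some $j < \lambda_1$. By \eqref{violation-bound} and Corollary~\ref{range-corollary}, we must have $j = 1$. So the first column of $\nu$ has height at least $r$, and $\col(\nu) \leq r!$ forces $\nu = \theta_r$.

Thus $f$ is $r$-admissible. By Proposition~\ref{equality-proposition} it is an $r$-alternant, so $\supp^+(f)$ is a coset $w\,\alt_B$ of size $r!/2$. This coset is all of $S$.
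\end{proof}

\section{Conclusion}
\label{Conclusion}

Theorem~\ref{young-theorem} gives the neighborliness of every Young polytope. We end with three related problems that our arguments do not settle.

\begin{enumerate}
\item Describe the smallest non-faces of $P(\lambda)$ without the hypothesis of Theorem~\ref{nonface-theorem}. They need not be cosets of subgroups of Young subgroups of the minimizing type. For the Birkhoff polytope, any two permutations whose quotient has at least two nontrivial cycles form a smallest non-face.
\item Let $\rho$ be any real representation of $\symm_n$. Theorem~\ref{support-theorem} shows that a nonzero affine dependency among the matrices $\rho(w)$ has at least $\frac{1}{2}\min \col(\nu)$ positive terms, where the minimum is over the $\nu \neq (n)$ with $S^\nu$ absent from $\rho$. Lemma~\ref{sharp-lemma} shows that this is exact when the absent shapes form a lower set in dominance order. What is the minimum in general?
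\item Our proof uses semisimplicity. Does the support bound of Corollary~\ref{design-corollary} hold for null designs with coefficients in a field of positive characteristic?
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{DT} D. L. Donoho and J. Tanner, Sparse nonnegative solution of underdetermined linear equations by linear programming, {\em Proc. Natl. Acad. Sci. USA} {\bf 102} (2005), 9446--9451.

\bibitem{DKW} J. Draisma, T. Kahle, and F. Wiersig, No short polynomials vanish on bounded rank matrices, {\em Bull. Lond. Math. Soc.} {\bf 55} (2023), 1791--1807.

\bibitem{FP} P. Frankl and J. Pach, On the number of sets in a null $t$-design, {\em European J. Combin.} {\bf 4} (1983), 21--23.

\bibitem{Fulton} W. Fulton, {\em Young Tableaux}, London Math. Soc. Student Texts 35, Cambridge University Press, 1997.

\bibitem{JS} S. Jagabathula and D. Shah, Inferring rankings using constrained sensing, {\em IEEE Trans. Inform. Theory} {\bf 57} (2011), 7288--7306.

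\bibitem{LZ} R. A. Liebler and K.-H. Zimmermann, Combinatorial $S_n$-modules as codes, {\em J. Algebraic Combin.} {\bf 4} (1995), 47--68.

\bibitem{Maksimenko} A. N. Maksimenko, arXiv preprint comparing the quadratic assignment polytope with the Young polytope $P((n-2,2))$.

\bibitem{Onn} S. Onn, Geometry, complexity, and combinatorics of permutation polytopes, {\em J. Combin. Theory Ser. A} {\bf 64} (1993), 31--49.

\bibitem{OnnTwo} S. Onn, Two graph isomorphism polytopes, {\em Discrete Math.} {\bf 309} (2009), 2934--2936.

\bibitem{Sagan} B. E. Sagan, {\em The Symmetric Group}, 2nd ed., Graduate Texts in Mathematics 203, Springer, 2001.

\end{thebibliography}

\end{document}
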